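# Proper actions on topological graphs without freeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deaconu, Kumjian and Quigg proved that $C^*(E)\rtimes_r G$ is Morita equivalent to $C^*(E/G)$ when a locally compact group $G$ acts freely and properly on a topological graph $E$. We drop freeness and determine exactly which proper actions admit this canonical equivalence. They include actions in which every vertex has infinite stabilizer, and actions whose quotient is branched. We also determine exactly when the crossed product is canonically Morita equivalent to the generalized fixed-point algebra. The criteria are proved for all nondegenerate $C^*$-correspondences over commutative $C^*$-algebras, with no countability assumptions.

## 1. Introduction

### Conventions

A *topological quiver* $E$ consists of locally compact Hausdorff spaces $E^0,E^1$, continuous maps $r,s:E^1\to E^0$ with $s$ open, and a continuous family of Radon measures $\lambda_v$ with $\operatorname{supp}\lambda_v=s^{-1}(v)$. This is the definition of [MT], with $r$ and $s$ interchanged and without second countability. A *topological graph* is the case where $s$ is a local homeomorphism and the $\lambda_v$ are counting measures.

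The correspondence $X(E)$ over $C_0(E^0)$ is the completion of $C_c(E^1)$ for
$$\langle\xi,\eta\rangle(v)=\int\bar\xi\eta\,d\lambda_v,\qquad (f\xi f')(e)=f(r(e))\,\xi(e)\,f'(s(e)).$$
Its Cuntz–Pimsner algebra is $C^*(E)$. Katsura's ideal of $X(E)$ corresponds to the open set of *regular* vertices. The other vertices are *singular*.

A path $e_1e_2\cdots$ satisfies $s(e_i)=r(e_{i+1})$. A finite path $e_1\cdots e_n$ has range $r(e_1)$ and source $s(e_n)$. Vertices are paths of length $0$.

Actions on $E$ are continuous and preserve $r$, $s$ and $\lambda$. An action is *proper* if it is proper on $E^0$. The stabilizer $G_\mu$ of each path $\mu$ is then compact. The quotient $E/G$ is a quiver with the push-forward measures (§6), but it need not be a graph even when $E$ is.

### Previous results

Let $C^*(E)^G$ be Rieffel's generalized fixed-point algebra. For a free and proper action on a topological graph, Deaconu, Kumjian and Quigg [DKQ] prove three statements.

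- **(I)** Pulling back functions along $E\to E/G$ induces an injective homomorphism $C^*(E/G)\to C^*(E)^G$.
- **(II)** The pulled-back functions generate $C^*(E)^G$.
- **(III)** The action on $C^*(E)$ is *saturated*: Rieffel's bimodule is a Morita equivalence between $C^*(E)\rtimes_rG$ and $C^*(E)^G$.

Together they give the *canonical equivalence* $C^*(E)\rtimes_rG\sim C^*(E/G)$. This extended a theorem of Kumjian and Pask [KP] on discrete graphs.

The strongest extension I know is due to Gillespie, Hall, Jones and Tobolski [GHJT]. It gives the same conclusion for free and proper actions on topological quivers. Gothe, Quigg and Tobolski [GQT] have recently extended (I) to regular factor maps between topological graphs.

Less is known without freeness.

- Marelli and Raeburn [MR] studied actions with finite stabilizers on discrete graphs, and found that the free case does not predict the answer.
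- Deaconu [D] showed that the crossed product of a locally finite discrete graph algebra by a finite group of graph automorphisms is Morita equivalent to a graph algebra. That graph is built from representations of the stabilizers.
- Christensen and Neshveyev [CN] study the ideal structure for discrete groups and discrete graphs.
- The reduced Hao–Ng theorem of Dor-On and Thompson [DT] gives $\mathcal O_X\rtimes_rG\cong\mathcal O_{X\rtimes_rG}$ for all actions. It does not say when (I), (II) or (III) holds.

### New results

We give a necessary and sufficient condition for each of (I), (II) and (III), for an arbitrary proper action. Three definitions are needed.

- An edge $e$ is *moved* if $G_e\ne G_{s(e)}$.
- An irreducible representation of $G_v$ is *visible* if it has a nonzero $G_\mu$-fixed vector for some finite path $\mu$ with source $v$.
- If $E$ is a topological graph, $P$ is the set of finite paths $\mu=e\nu$ whose first edge $e$ is moved. Here $\nu$ may be the vertex $s(e)$. The orbit $G_{s(e)}e$ is finite, and we put
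$$U_\mu=\operatorname{Ind}_{G_\nu}^{G_{s(\mu)}}\ell^2_0(G_{s(e)}e),$$
where $\ell^2_0$ denotes the functions with sum zero.

**Theorem A.** *Let a locally compact group $G$ act properly on a topological quiver $E$. Then $C^*(E)\rtimes G=C^*(E)\rtimes_rG$, and the following hold.*

1. *Statement (I) holds if and only if the range of every moved edge has singular image in $E/G$.*

2. *If $E$ is a topological graph, statement (II) holds if and only if:*
   - *(a) for every $e_1\cdots e_n\in P$, all the vertices $r(e_i)$ are regular;*
   - *(b) two paths in $P$ of equal length, whose ranges lie in the same $G$-orbit, lie in the same $G$-orbit;*
   - *(c) for each vertex $v$, the representations $U_\mu$, indexed by the $G_v$-orbits of paths $\mu\in P$ with source $v$, are irreducible and pairwise inequivalent.*

3. *Statement (III) holds if and only if:*
   - *(a) for every singular vertex $v$, all irreducible representations of $G_v$ are visible;*
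   - *(b) there is no infinite path $e_1e_2\cdots$ with invisible irreducible representations $\pi_n$ of $G_{r(e_{n+1})}$, $n\ge0$, such that $\operatorname{Hom}_{G_{e_n}}(\pi_{n-1},\pi_n)\neq0$ for all $n\ge1$.*

For paths of length one, irreducibility in 2(c) says that $G_{s(e)}$ is doubly transitive on the orbit of $e$. Theorem D in §2 gives all three criteria for arbitrary nondegenerate correspondences over $C_0(V)$. In particular, it decides (II) for quivers.

The first corollary contains the Morita equivalence theorems of [DKQ] and [GHJT], with the same conclusion under weaker hypotheses.

**Corollary B.** *Let $G$ act properly on a topological quiver $E$ with no moved edges. Then $C^*(E/G)\cong C^*(E)^G$. The canonical equivalence $C^*(E)\rtimes G\sim C^*(E/G)$ holds if and only if all singular vertices and all infinite paths have trivial stabilizer. If $E$ is a topological graph, so is $E/G$.*

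*For a proper action on a discrete graph, the absence of moved edges is also necessary for the canonical equivalence.*

**Corollary C.** *Let $G$ act properly on a topological quiver $E$. Then $C^*(E)\rtimes G\sim C^*(E)^G$ in each of the following cases.*

1. *Every singular vertex is the source of a finite path with trivial stabilizer, and every infinite path shares a tail with an infinite path with trivial stabilizer.*
2. *$G$ is a Lie group (possibly discrete), $C^*(E)$ has no nontrivial $G$-invariant ideals, and at least one finite path has trivial stabilizer.*

Section 7 shows that the three criteria are independent, and that the canonical equivalence can hold when there are moved edges. All necessity statements concern the canonical maps; they do not exclude accidental Morita equivalences. The equality of full and reduced crossed products is included for completeness and is not claimed as new.

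The use of irreducible representations as vertices follows [MRS] and [D]. The infinite chains in §5 adapt Katsura's negative orbits [K2], and §4 uses the Wold decomposition of Muhly and Solel [MS].

## 2. The general theorem

In §§2–5, $G$ acts properly on a locally compact Hausdorff space $V$. Put $A=C_0(V)$ and $B=C_0(V/G)\subset M(A)$. Let $X$ be a correspondence over $A$ with nondegenerate left action and a compatible continuous action of $G$. Let $\alpha$ be the induced action on $\mathcal O=\mathcal O_X$.

We regard $A=X^0$ and the tensor powers $X^n$ as subspaces of $\mathcal O$; see [K1]. Products of closed subspaces mean closed linear spans. The spaces
$$\mathcal K_{m,n}=X^mX^{n*}\cong\mathcal K(X^n,X^m)$$
span a dense subspace of $\mathcal O$. Katsura's ideal $J=C_0(V_{\rm rg})$ consists of the elements of $A$ that act compactly on $X$ and annihilate the kernel of the left action. In $\mathcal O$ we have $J\subset\mathcal K_{1,1}$.

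### Averaging

For a closed invariant $A$-subbimodule $Z\subset\mathcal O$, put $Z_c=\operatorname{span}C_c(V)ZC_c(V)$, without closure. We use the following standard facts, which do not require freeness ([R1], [R2, Theorem 5.7], [KQR, §2]).

For $a\in\mathcal O_c$ there is an invariant multiplier $\Phi(a)\in M(\mathcal O)$ with
$$f\Phi(a)=\int_G f\alpha_g(a)\,dg,\qquad \Phi(a)f=\int_G\alpha_g(a)f\,dg\qquad(f\in C_c(V)).$$
The integrands have compact support. We have $\Phi(a)\Phi(a')=\Phi(a\Phi(a'))$. For fixed $f,f'\in C_c(V)$, the map $a\mapsto\Phi(faf')$ is bounded.

Put $Z^G=\overline{\Phi(Z_c)}$. Then $A^G=B$, and $\mathcal O^G$ is the generalized fixed-point algebra. Rieffel's bimodule is a Morita equivalence between $\mathcal O^G$ and the ideal $I\subset\mathcal O\rtimes_rG$ densely spanned by the functions
$$[a,a'](g)=\Delta(g)^{-1/2}a\,\alpha_g(a'^*),\qquad a,a'\in\mathcal O_c.$$
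The action is *saturated* if $I=\mathcal O\rtimes_rG$.

These facts give
$$Z^GZ'^G\subset(ZZ')^G,\qquad AZ^G\cup Z^GA\subset Z.$$
They also show that the spaces $\mathcal K_{m,n}^G$ densely span $\mathcal O^G$, and that $\mathcal K^G_{m,n}$ is densely spanned by the elements $\Phi(\xi\eta^*)$ with $\xi\in X^m_c$ and $\eta\in X^n_c$.

In particular, $Y=X^G$ is a correspondence over $B$, represented inside $\mathcal O^G$. Let $J_Y$ be its Katsura ideal. Put $Y^0=B$ and
$$\mathcal B=C^*(B,Y)=\overline{\operatorname{span}}\bigcup_{i,j\ge0}Y^iY^{j*}\subset\mathcal O^G.$$

### Labels

Let $X^n_v$ be the fibre of the right module $X^n$ at $v$, and let $\mathcal F_v=\bigoplus_{n\ge0}X_v^n$. This Hilbert space carries a unitary representation of $G_v$ that commutes with left multiplication by $B$ and $Y$. The *wandering space*
$$W_v=\mathcal F_v\ominus Y\mathcal F_v=\bigoplus_{n\ge0}W^n_v$$
is invariant under $G_v$ and $B$, and $W_v^0=\mathbb C$.

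A *label* is a $G$-orbit of pairs $h=(v,\pi)$ with $v\in V$ and $\pi\in\widehat{G_v}$. It is *regular* if $v\in V_{\rm rg}$ and *singular* otherwise. Put
$$X_h^n=(X^n_v\otimes\pi)^{G_v},\qquad W_h=(W_v\otimes\pi)^{G_v}=\bigoplus_n W_h^n.$$
These are the multiplicity spaces of $\bar\pi$. Call $h$ *visible* if some $X^n_h$ is nonzero. We have $X_h^0=W_h^0$ and
$$X^n_h=W^n_h\oplus YX^{n-1}_h\qquad(n\ge1).\tag{2.1}$$
Hence $h$ is visible exactly when $W_h\ne0$. If $\dim W_h=1$, then $W_h$ lies in a single degree $n(h)$, and $B$ acts on it by evaluation at a point $\beta(h)\in V/G$.

Let $K\subset G$ be a compact subgroup and $M$ a nondegenerate covariant representation of $(A,K)$. We realize $\operatorname{Ind}_K^GM$ as the subspace of $L^2(G,M)$ fixed by $(k\zeta)(g)=k\zeta(gk)$. The pair $(A,G)$ acts by
$$(f\zeta)(g)=\alpha_g^{-1}(f)\zeta(g),\qquad(u_t\zeta)(g)=\zeta(t^{-1}g).$$

For $h=(v,\pi)$ put $H_h=\operatorname{Ind}_{G_v}^G\pi$, where $A$ acts on the space of $\pi$ by evaluation at $v$. The $H_h$ are exactly the irreducible representations of $A\rtimes G$. Indeed, $B$ is central in $M(A\rtimes G)$, so an irreducible representation lives on one orbit $Gv\cong G/G_v$, and Mackey's imprimitivity theorem applies.

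Write $h\prec h'$ if $H_h$ is equivalent to a subrepresentation of $X\otimes_AH_{h'}$, where $G$ acts diagonally on the tensor product.

**Theorem D.** *We have $\mathcal O\rtimes G=\mathcal O\rtimes_rG$, and the following hold.*

1. *The inclusion of $(Y,B)$ in $\mathcal O^G$ induces a homomorphism $\mathcal O_Y\to\mathcal O^G$ if and only if $J_YW^1_v=0$ for all $v$. This homomorphism is injective.*

2. *$\mathcal B=\mathcal O^G$ if and only if:*
   - *(a) $\dim W_h\le1$ for every label $h$;*
   - *(b) whenever $h\ne h'$ are visible, $\beta(h)=\beta(h')$ and $n(h)\le n(h')$, we have $n(h)<n(h')$ and $h$ is regular.*

3. *The action is saturated if and only if:*
   - *(a) every singular label is visible;*
   - *(b) there is no infinite chain $h_0\prec h_1\prec\cdots$ of invisible labels (repetitions allowed).*

*When all these conditions hold, $\mathcal O_X\rtimes G$ is Morita equivalent to $\mathcal O_{X^G}$.*

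The proof needs a description of the fibres of $\mathcal K^G_{m,n}$. An element $T\in\mathcal K^G_{m,n}$ maps $X^k$ to $X^{k+m-n}$ by left multiplication, for every $k\ge n$. For $k=n$, denote the induced map on fibres by $T_v:X^n_v\to X^m_v$.

**Lemma 1.**

1. *The operators $T_v$, for $T\in\mathcal K^G_{m,n}$, form a dense subspace of the compact $G_v$-intertwiners $X_v^n\to X_v^m$.*
2. *For a finite set $L$ of nonnegative integers, let $R(L)$ be the $C^*$-algebra of matrices $(T_{mn})_{m,n\in L}$ with $T_{mn}\in\mathcal K^G_{m,n}$. It is a $C_0(V/G)$-algebra, with*
$$\Phi(\xi\eta^*)\cdot b=\Phi(\xi b\eta^*),\qquad(T\cdot b)_v=b(v)T_v.$$
3. *$R(L)$ is liminal. Its irreducible representations are, without repetition, the nonzero spaces $\bigoplus_{n\in L}X^n_h$.*

*Proof.* Let $T=\Phi(\xi\eta^*)$ with $\xi\in X^m_c$ and $\eta\in X^n_c$. For $f\in C_c(V)$, the operator $\zeta\mapsto T\zeta f$ equals
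$$\int_G\theta_{\alpha_g(\xi)f,\,\alpha_g(\eta)}\,dg.$$
The integrand has compact support, so this is a compact module operator. Hence each $T_v$ is compact and $v\mapsto\|T_v\|$ is upper semicontinuous. The same argument applies to finite sums and matrices of such elements, and both properties pass to norm limits. Invariance of $T$ makes $T_v$ an intertwiner and $\|T_v\|$ constant on orbits.

Let $C:X^n_v\to X^m_v$ be a compact intertwiner and let $\varepsilon>0$. Choose a finite sum $S=\sum\xi_i\eta_i^*$, with $\xi_i\in X^m_c$ and $\eta_i\in X^n_c$, such that $\|S_v-C\|<\varepsilon$. The open set
$$U=\{g:\|\alpha_g(S)_v-C\|<\varepsilon\}$$
contains $G_v$. By properness, $(G\setminus U)^{-1}v$ is closed, and it does not contain $v$. Choose $0\le f\in C_c(V)$ vanishing on this set, with $\int f(g^{-1}v)\,dg=1$. Then $T=\sum\Phi(\xi_if\eta_i^*)$ satisfies
$$T_v=\int_G f(g^{-1}v)\,\alpha_g(S)_v\,dg.$$
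So $\|T_v-C\|\le\varepsilon$, which proves (1).

The algebra $R(L)$ acts faithfully on $\bigoplus_{n\in L}X^n$, because $T_{mn}X^n=0$ implies $T_{mn}T_{mn}^*A=0$. Thus $\|T\|=\sup_v\|T_v\|$. Right multiplication by $b\in B$ commutes with all adjointable operators on this module. Composing it with $\Phi(\xi\eta^*)$ gives $\Phi(\xi b\eta^*)$, and this action of $B$ on $R(L)$ is nondegenerate. This proves (2).

By upper semicontinuity, the fibre of $R(L)$ at $Gv$ is $\{T_v:T\in R(L)\}$. By (1), this is
$$\mathcal K\Big(\bigoplus_{n\in L}X_v^n\Big)^{G_v}\cong\bigoplus_{\pi\in\widehat{G_v}}\mathcal K\Big(\bigoplus_{n\in L}X^n_{(v,\pi)}\Big).$$
Every irreducible representation of a $C_0(V/G)$-algebra factors through exactly one fibre, so (3) follows. ∎

Taking $(m,n)=(1,0)$ in (1) gives
$$W^1_v=X_v\ominus X_v^{G_v}.\tag{2.2}$$

## 3. Crossed products and covariance

**Full and reduced crossed products agree.** First let $C$ be a $G$-algebra with a nondegenerate equivariant homomorphism from $A$ to the centre of $M(C)$. Represent $C\rtimes G$ faithfully and nondegenerately on $H$. For $f\in C_c(V)$, define
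$$N_f:H\to L^2(G,H),\qquad(N_f\zeta)(g)=fu_g^{-1}\zeta.$$
Then $N_f^*N_f=\Phi(|f|^2)\in B$, and $N_f$ intertwines the given representation with a regular one. The $N_f$ have no common kernel, so $C\rtimes G=C\rtimes_rG$. This applies to every equivariant quotient of $\mathcal K(X^k)$, using the right action of $A$.

The algebra $\mathcal C_n=\sum_{k\le n}\mathcal K_{k,k}$ has invariant ideals $\sum_{j\le k\le n}\mathcal K_{k,k}$ whose successive quotients are of this kind. Equality of full and reduced crossed products passes to extensions, because full crossed products are exact and reduced ones preserve inclusions. Thus $\mathcal C_n\rtimes G=\mathcal C_n\rtimes_rG$.

The regular representation of $\mathcal O\rtimes G$ is therefore isometric on the image of each $\mathcal C_n\rtimes G$. These images have dense union in the fixed-point algebra of the gauge action on $\mathcal O\rtimes G$. The kernel of the regular representation is gauge invariant and meets that algebra trivially, so it is zero.

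**Proof of Theorem D(1).** For $b\in J_Y$, let $T\in YY^*\subset\mathcal K_{1,1}^G$ be the element with $Ty=by$ for all $y\in Y$. Cuntz–Pimsner covariance means that $b=T$ for every such $b$. The operator $T_v$ agrees with $b$ on $X_v\ominus W^1_v$ and vanishes on $W_v^1$. So covariance implies $J_YW_v^1=0$.

Conversely, suppose $J_YW^1_v=0$ for all $v$. Then $b$ and $T$ agree on every $X_v$, hence on $X$. For $f\in A$, the function $fb$ therefore acts on $X$ as the compact operator $fT$.

The kernel of the left action of $A$ is $C_0(V_0)$ for an invariant open set $V_0$. The ideal $C_0(V_0/G)$ annihilates $Y$, so $b$ vanishes on $V_0$. Hence $fb\in J$, and $fb=fT$ in $\mathcal O$. Since $f$ is arbitrary, $b=T$.

The resulting homomorphism is gauge equivariant and injective on $B$. It is injective by the gauge-invariant uniqueness theorem [K1, Theorem 6.4]. ∎

## 4. Generation: proof of Theorem D(2)

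### Necessity

Assume $\mathcal B=\mathcal O^G$. For each $v$ we choose a representation of $\mathcal O$ on a Hilbert space $\mathcal H_v\supset\mathcal F_v$.

- If $v$ is singular, the Fock representation on $\mathcal F_v$ is covariant, since $J$ kills $X^0_v$. Take $\mathcal H_v=\mathcal F_v$.
- If $v$ is regular, extend evaluation at $v$ to a gauge-invariant state of $\mathcal O$. Take its GNS representation, with cyclic vector $\Omega$. Then $\bigoplus_n\overline{X^n\Omega}\cong\mathcal F_v$.

Extend these representations to $M(\mathcal O)$. An element $T\in\mathcal K^G_{m,n}$ acts on $X^n_v\subset\mathcal H_v$ as $T_v$. Let $p_n$ be the projection of $\mathcal H_v$ onto $W^n_v$. It commutes with $B$, and
$$Y^*p_n=0\quad\text{if $n\ge1$ or $v$ is singular.}\tag{4.1}$$

Suppose (a) fails. Then some irreducible representation of $G_v$ has orthogonal copies in $W^m_v$ and $W^n_v$, where $m\le n$ and $n\ge1$.

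If $m<n$, Lemma 1 gives $T\in\mathcal K^G_{n,m}$ with $p_nT\neq0$. But an element of $\mathcal B$ of positive gauge degree lies in $Y\mathcal B$, so $p_nT=0$ by (4.1).

If $m=n$, Lemma 1 shows that $p_n\mathcal O^Gp_n$ contains noncommuting operators. But by (4.1), $p_n\mathcal Bp_n$ lies in the commutative algebra $Bp_n$.

Both cases are impossible, so (a) holds.

Now let $h=(v,\pi)$ be visible and put $n=n(h)$. Choose a unit vector in the unique copy of $\bar\pi$ in $W_v$, and let $\varphi_h$ be its vector state on $\mathcal O^G$. The restriction of $\varphi_h$ to $\mathcal K^G_{n,n}$ is a vector state of the irreducible representation $X^n_h$.

If $n\ge1$ or $h$ is singular, (4.1) shows that $\varphi_h$ kills $Y^iY^{j*}$ unless $i=j=0$. On $B$ it is evaluation at $\beta(h)$. Since $\mathcal B=\mathcal O^G$, in these cases $\varphi_h$ depends only on $\beta(h)$.

Let $h\neq h'$ be as in (b), with degrees $n\le n'$.

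- The case $n=n'=0$ is impossible, since a label of degree zero is $(v,1)$ and has $\beta=Gv$.
- If $n=n'\ge1$, then $\varphi_h=\varphi_{h'}$. The representations $X^n_h$ and $X^n_{h'}$ are then equivalent, contrary to Lemma 1.
- If $n<n'$ and $h$ is singular, then again $\varphi_h=\varphi_{h'}$. But $\varphi_h$ comes from a vector of degree $n$ in the Fock representation, so it kills $\mathcal K^G_{n',n'}$. The state $\varphi_{h'}$ does not.

This proves (b).

### Sufficiency

We use the Stone–Weierstrass theorem for postliminal algebras [Di, 11.1.6]. It says that a $C^*$-subalgebra $\mathcal D$ of a postliminal algebra $\mathcal M$ equals $\mathcal M$ if irreducible representations of $\mathcal M$ stay irreducible on $\mathcal D$ and inequivalent ones stay inequivalent. The algebra $\mathcal O^G$ need not be postliminal, so we apply the theorem to auxiliary matrix algebras.

Assume (a) and (b), and fix $N$. Index the matrices in $M_{N+1}(\mathcal O^G)$ by $0\le p,q\le N$. For $0\le l\le N$, define $C^*$-subalgebras $S_l\subset R_l$ by prescribing their entries:
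$$(R_l)_{pq}=\mathcal K^G_{l-p,\,l-q},\qquad(S_l)_{pq}=Y^{l-p}(Y^{l-q})^*\qquad(p,q\le l).$$
All other entries are zero. Thus $R_l\cong R(\{0,\dots,l\})$.

For $k\le l$ we have $R_kR_l\subset R_l$ and $S_kS_l\subset S_l$. Hence
$$\mathcal M=R_0+\dots+R_N,\qquad\mathcal D=S_0+\dots+S_N$$
are $C^*$-algebras. The ideals $R_l+\dots+R_N$ of $\mathcal M$ have liminal successive quotients, so $\mathcal M$ is postliminal.

*Step 1: irreducible representations of $\mathcal M$.* Let $\rho$ be one, and let $l$ be the largest index with $\rho(R_l)\ne0$. Since $\rho(R_l)$ is the image of an ideal, $\rho|_{R_l}$ is irreducible. By Lemma 1 it is the representation on $\bigoplus_{j\le l}X_h^j$ for a visible label $h=(v,\pi)$.

The pair $(l,h)$ determines $\rho$. Indeed, $\rho(R_k)=0$ for $k>l$. For $k\le l$, the relation $R_kR_l\subset R_l$ forces the $(p,q)$ entry of $R_k$ to act by left multiplication $X_h^{l-q}\to X_h^{l-p}$, and by zero on the other summands.

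We claim that
$$l<N\ \Longrightarrow\ h\text{ is singular.}\tag{4.2}$$
Otherwise choose $b\in C_c(V_{\rm rg}/G)$ with $b(v)=1$. Since $J\subset\mathcal K_{1,1}$, we have $\Phi(\xi b\eta^*)\in\mathcal K^G_{i+1,j+1}$ for $\xi\in X^i_c$ and $\eta\in X^j_c$. Thus $R_l\cdot b\subset R_{l+1}$. Then $\rho(R_l)=\rho(R_l\cdot b)=0$, a contradiction.

*Step 2: restriction to $\mathcal D$.* Let $\omega$ be a unit vector spanning $W_h$, and put $d=l-n(h)\ge0$. By (2.1),
$$X_h^{l-q}=\overline{Y^{d-q}\omega}\quad(q\le d),\qquad X_h^{l-q}=0\quad(d<q\le l).$$
Because $\omega$ is wandering, $(Y^{k-q})^*$ kills $Y^{d-q}\omega$ when $k>d$. Hence $\rho(S_k)=0$ for $k>d$.

For $y\in Y^{d-p}$ and $z\in Y^{d-q}$, the element $yz^*$ in position $(p,q)$ acts as the rank-one operator $\theta_{y\omega,z\omega}$. So $\rho(S_d)$ is the algebra of all compact operators, and $\rho|_{\mathcal D}$ is irreducible.

The class of $\rho|_{\mathcal D}$ determines $d$, as the largest $k$ with $\rho(S_k)\ne0$. It also determines $\beta(h)$, because the $(d,d)$ entry $B$ of $S_d$ acts by $b\mapsto b(\beta(h))\,\theta_{\omega,\omega}$.

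*Step 3: separation.* Suppose that $(l,h)$ and $(l',h')$ give equivalent restrictions, with $n(h)\le n(h')$. Then
$$\beta(h)=\beta(h'),\qquad l-n(h)=l'-n(h').$$
If $h\ne h'$, condition (b) says that $h$ is regular and $l<l'\le N$. This contradicts (4.2). So $h=h'$ and $l=l'$.

Therefore $\mathcal D=\mathcal M$. Looking at the entries of $R_N$ gives $\mathcal K^G_{m,n}\subset\mathcal B$ for all $m,n\le N$. Since $N$ is arbitrary, $\mathcal B=\mathcal O^G$. ∎

## 5. Saturation: proof of Theorem D(3)

Let $I_0\subset A\rtimes G$ be the ideal densely spanned by the $[f,f']$ with $f,f'\in C_c(V)$. Since $[af,a'f']=a[f,f']a'^*$, its image generates the ideal $I$ of $\mathcal O\rtimes G$. Let $\mathcal F=\bigoplus_nX^n$ be the Fock module.

**Lemma 2.** *A label $h$ is invisible if and only if $I_0$ kills $\mathcal F\otimes_AH_h$.*

*Proof.* We first show that $I_0$ kills $\operatorname{Ind}_K^GM$ exactly when $M^K=0$. For $f\in C_c(V)$, define
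$$L_f:M\to L^2(G,M),\qquad(L_fm)(g)=\Delta(g)^{-1/2}\alpha_g^{-1}(f)m.$$
This map is $K$-equivariant, and $L_f^*L_f=\Phi(|f|^2)$. A change of variables gives
$$([f,f']\zeta)(g)=\Delta(g)^{-1/2}\alpha_g^{-1}(f)\int_G\Delta(x)^{-1/2}\alpha_x^{-1}(\bar f')\zeta(x)\,dx.$$
So $[f,f']$ acts as $L_fL_{f'}^*$. These operators all vanish on the $K$-fixed subspace exactly when all $L_f$ vanish on $M^K$. Since $B$ acts nondegenerately on $M$, this means $M^K=0$.

For $h=(v,\pi)$, the map $\xi\otimes\zeta\mapsto\big(g\mapsto\alpha_g^{-1}(\xi)_v\otimes\zeta(g)\big)$ is a unitary equivalence
$$X^n\otimes_AH_h\cong\operatorname{Ind}_{G_v}^G(X^n_v\otimes\pi).\tag{5.1}$$
Hence $I_0$ kills $X^n\otimes_AH_h$ exactly when $X^n_h=0$. ∎

**Necessity.** If (a) or (b) fails, we construct a nonzero representation of $\mathcal O\rtimes G$ that kills $I_0$, and hence $I$.

Suppose $h$ is singular and invisible. Since $J$ kills $H_h$, the Fock representation of $X$ on $\mathcal F\otimes_AH_h$ is Cuntz–Pimsner covariant. With the diagonal action of $G$, it gives a representation of $\mathcal O\rtimes G$. This kills $I_0$ by Lemma 2.

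Suppose instead that $h_0\prec h_1\prec\cdots$ are invisible. Isometric intertwiners $H_{h_n}\to X\otimes_AH_{h_{n+1}}$ induce isometries
$$\mathcal F\otimes_AH_{h_n}\to\mathcal F\otimes_AH_{h_{n+1}}.$$
These raise degree by one and intertwine $A$, $G$ and the creation operators. The inductive limit $\mathcal H$ therefore carries an equivariant Toeplitz representation of $X$ with $X\mathcal H=\mathcal H$. Such a representation is Cuntz–Pimsner covariant, because $a\in J$ and its associated compact operator agree on $X\mathcal H$. By Lemma 2, $I_0$ kills every term of the system, so it kills $\mathcal H$.

**Sufficiency.** Suppose $Q=(\mathcal O\rtimes G)/I$ is nonzero. Let $D$ be the image of $A\rtimes G$ in $Q$. It is a nondegenerate subalgebra of $Q$, so the set
$$\Sigma=\{h:H_h\text{ factors through }D\}$$
is nonempty.

Let $Z=XD$ be the closure of the image of $C_c(G,X)$ in $Q$. It is a correspondence over $D$. For any nondegenerate representation $H$ of $D$, the map $\xi d\otimes\zeta\mapsto\xi\otimes d\zeta$ identifies $Z\otimes_DH$ with $X\otimes_AH$ as representations of $A\rtimes G$. By induction, $X^n\otimes_AH_h$ factors through $D$ for all $h\in\Sigma$ and all $n$. Since $I_0$ maps to zero in $D$, Lemma 2 gives:
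$$\text{every label in $\Sigma$ is invisible.}\tag{5.2}$$

Assume (a), and let $h\in\Sigma$. Then $h$ is regular. So $H_h$ is irreducible for the ideal $D_J\subset D$ that is the image of $J\rtimes G$. The inclusion $J\subset XX^*$ gives $D_J\subset ZZ^*\cong\mathcal K(Z)$.

An irreducible representation of a $C^*$-subalgebra is contained in the restriction of an irreducible representation of the whole algebra [Di, 2.10.2]. Every irreducible representation of $\mathcal K(Z)$ has the form $Z\otimes_DH_{h'}$ with $h'\in\Sigma$. We thus obtain an isometry $H_h\to Z\otimes_DH_{h'}$ that intertwines $D_J$. Since $D_JH_h=H_h$, it also intertwines $D$.

So each $h\in\Sigma$ satisfies $h\prec h'$ for some $h'\in\Sigma$. Iterating and using (5.2), we see that (b) fails. This completes the proof of Theorem D. ∎

## 6. Quivers and graphs

Now let $V=E^0$ and $X=X(E)$, and write $q$ for the orbit maps.

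### The quotient

The action on $E^1$ is proper because $s$ is equivariant. For compact sets $K\subset E^1$ and $L\subset E^0$, the closed set $GK\cap s^{-1}(L)$ lies in $\{g:gs(K)\cap L\ne\emptyset\}K$. It is therefore compact.

It follows that, for $\xi\in C_c(E^1/G)$, the function $v\mapsto\int\xi\circ q\,d\lambda_v$ is finite, continuous and invariant. This defines a continuous family of Radon measures with supports $q(s^{-1}(v))$. The induced source map is open, so $E/G$ is a quiver.

For $\xi\in C_c(E^1)$, the multiplier $\Phi(\xi)$ is given by the function $e\mapsto\int\xi(g^{-1}e)\,dg$. These functions are exactly the pull-backs of $C_c(E^1/G)$, and they are dense in $Y$. Inner products and module actions agree, so $Y=X(E/G)$. Statements (I)–(III) are thus the three properties characterized in Theorem D.

Finally, $X^n_v=L^2(E^nv)$, where $E^nv$ is the space of paths of length $n$ with source $v$. Its measure is obtained by iterating $\lambda$ and has full support.

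### Proof of Theorem A(1)

Let $O$ be the open subset of $s^{-1}(v)$ consisting of the edges whose range has regular image in $E/G$. Then $J_YX_v=L^2(O)$. By (2.2), $J_YW_v^1=0$ exactly when $G_v$ acts trivially on $L^2(O)$. By full support, this means that $G_v$ fixes $O$ pointwise. Apply Theorem D(1). ∎

### Proof of Theorem A(2)

For a topological graph, (2.2) gives
$$W^n_v=\bigoplus_{\nu\in E^{n-1}v}\ \bigoplus_{O}\ \ell^2_0(O)\otimes\delta_\nu\qquad(n\ge1),$$
where $O$ runs over the $G_{r(\nu)}$-orbits of moved edges with source $r(\nu)$. The group $G_v$ permutes the pairs $(O,\nu)$, and the stabilizer of such a pair is $G_\nu$. For $\mu=e\nu\in P$, the sum over the orbit of $(G_{s(e)}e,\nu)$ is therefore a copy of $U_\mu$. It is nonzero, and $B$ acts on it by evaluation at $q(r(\mu))$.

Consider the condition
$$G_\nu\text{ is transitive on }G_{s(e)}e\quad\text{for every }e\nu\in P.\tag{6.1}$$
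By Frobenius reciprocity, it says that no $U_\mu$ contains the trivial representation. So it follows from condition (a) of Theorem D(2), because $W_v^0$ is already trivial. It also follows from condition (b) of Theorem A(2), applied to $e\nu$ and $(ge)\nu$ with $g\in G_{s(e)}$. We may therefore assume (6.1) in proving either implication.

Under (6.1), the orbits of pairs $(O,\nu)$ correspond to the orbits of paths in $P$. Hence
$$W_v\cong\mathbb C\oplus\bigoplus_{\mu\in\{\mu\in P\,:\,s(\mu)=v\}/G_v}U_\mu .$$

The conditions of Theorem D(2) imply (c) of Theorem A(2). Indeed, they say that $W_v$ is multiplicity free, and that distinct constituents cannot share both $n$ and $\beta$. Conversely, (c) implies (a) of Theorem D(2).

Assume (c). The visible labels now correspond bijectively to the $G$-orbits of paths $\mu\in E^0\cup P$. The label of $\mu$ lies over $s(\mu)$, has degree $|\mu|$, and has $\beta=q(r(\mu))$.

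For equal degrees, (b) of Theorem D(2) is exactly (b) of Theorem A(2). Given that condition, take two paths in $E^0\cup P$ with the same $\beta$ and different lengths. The shorter is then a translate of a proper initial segment of the longer. So for unequal degrees, (b) of Theorem D(2) says that every proper initial segment of a path in $P$ has regular source. This is (a) of Theorem A(2). ∎

### Proof of Theorem A(3)

First, the two notions of visibility agree. By averaging, the continuous compactly supported equivariant functions from $E^nv$ to the space of $\pi$ are dense in $X^n_{(v,\pi)}$. The value of such a function at $\mu$ is fixed by $G_\mu$. Conversely, a nonzero $G_\mu$-fixed vector defines an equivariant function on the compact orbit $G_v\mu$. Extend it by Tietze's theorem and average. The result is nonzero in $L^2$ by full support.

So the two conditions (a) agree. When they hold, all invisible labels are regular. It therefore suffices to describe $(w,\rho)\prec(v,\pi)$ for regular $w$.

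Choose $f\in J$ with $f(w)=1$. Multiplication by $f\circ r$ is compact on $L^2(\lambda_v)$. So the open set $\{e\in s^{-1}(v):|f(r(e))|>1/2\}$ has finite-dimensional $L^2$-space, and by full support it is finite. The same applies to every translate of $w$. Thus $S=s^{-1}(v)\cap r^{-1}(Gw)$ consists of isolated points of $s^{-1}(v)$.

By (5.1) and induction in stages, the subspace of $X\otimes_AH_{(v,\pi)}$ on which $B$ acts by evaluation at $Gw$ is
$$\operatorname{Ind}_{G_v}^G(\ell^2(S)\otimes\pi)\cong\bigoplus_{e\in S/G_v}\operatorname{Ind}_{G_{r(e)}}^G\Big(\operatorname{Ind}_{G_e}^{G_{r(e)}}\pi|_{G_e}\Big).$$
Here $A$ acts on the inner representation by evaluation at $r(e)$.

By Frobenius reciprocity, for regular $h$ we have $h\prec h'$ exactly when there are an edge $e$ and representatives $h=(r(e),\rho)$, $h'=(s(e),\pi)$ with $\operatorname{Hom}_{G_e}(\rho,\pi)\neq0$. Translating the edges one after another turns an infinite chain into an infinite path. So the two conditions (b) agree. ∎

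### Proof of Corollary B

If no edge is moved, (2.2) gives $W^1_v=0$ for all $v$. The closed submodule $YA\subset X$ then has the same fibres as $X$, so it equals $X$ by a partition of unity argument. Hence $W_v=\mathbb C$ for all $v$. Theorem D gives (I) and (II), and only trivial representations are visible.

Condition (a) of Theorem A(3) now says that singular vertices have trivial stabilizer. For condition (b), take an infinite path and put $v_n=r(e_{n+1})$. The groups $G_{e_n}=G_{v_n}$ decrease, and their intersection $K$ is the stabilizer of the path. A sequence as in (b) is a sequence of nontrivial irreducible representations with $\pi_n\subset\pi_{n-1}|_{G_{v_n}}$.

If $K\ne1$, we can choose such representations successively, each nontrivial on $K$. If $K=1$, then any $\pi_0$ is trivial on $G_{v_n}$ for large $n$, because finite-dimensional unitary groups have no small subgroups. In that case no such sequence exists. This proves the criterion.

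Next let $E$ be a topological graph. The map $q$ is injective on each $s^{-1}(v)$, so the quotient measures are counting measures. Suppose $e_i\to e$, $e_i'\to e$ and $s(e_i')=g_is(e_i)$. After passing to a subnet, $g_i\to g\in G_{s(e)}=G_e$. Then $g_ie_i\to e$, so eventually $g_ie_i=e_i'$. Hence the source map of $E/G$ is locally injective, and $E/G$ is a topological graph.

Finally, let $e$ be a moved edge of a discrete graph. If (II) holds, then $r(e)$ is regular, so it receives a finite nonzero number of edges. The same is true of its image in $E/G$, which is therefore regular. So (I) fails. ∎

### Proof of Corollary C

(1) Condition (a) of Theorem A(3) is immediate. Suppose (b) fails, and choose nonzero $G_{e_n}$-intertwiners $T_n:\pi_{n-1}\to\pi_n$.

Fix a vector $\zeta_0\ne0$ in the space of $\pi_0$. We can arrange that $\zeta_n=T_n\zeta_{n-1}$ is nonzero for every $n$, as follows. At step $n$, irreducibility gives $g\in G_{r(e_n)}$ with $T_n\pi_{n-1}(g^{-1})\zeta_{n-1}\ne0$. Translate $e_k$ and $\pi_k$ by $g$ for all $k\ge n$, and replace $T_n$ by $T_n\pi_{n-1}(g^{-1})$. Each term changes only finitely often.

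Apply the hypothesis to the resulting path. Some path $\mu e_{n+1}e_{n+2}\cdots$ has trivial stabilizer, so the compact groups $K_m=G_{\mu e_{n+1}\cdots e_m}$ decrease to the trivial group. For large $m$, $\pi_n$ is trivial on $K_m$. Then $\zeta_m=T_m\cdots T_{n+1}\zeta_n$ is a nonzero $K_m$-fixed vector. So $\pi_m$ is visible, a contradiction.

(2) The action is proper and $G$ has no small subgroups, so the paths of a given length with trivial stabilizer form an open set. The sources of all such paths form a nonempty open set $V_0$, and all labels over $V_0$ are visible.

Use the notation of §5. By (5.2), $C_0(V_0)$ is killed by every irreducible representation of $D$. Hence it lies in the kernel of the nondegenerate homomorphism $\mathcal O\to M(Q)$. This kernel is a nonzero $G$-invariant ideal, so it is all of $\mathcal O$. Thus $Q=0$. ∎

## 7. Examples

**Example 1: every vertex has infinite stabilizer.** Let $T$ be the tree whose vertices are the balls in $\mathbb Q_p$. Each ball is the source of one edge, whose range is the next larger ball. The group $G=\mathbb Q_p\rtimes\mathbb Z$ of maps $x\mapsto p^kx+t$ acts transitively on the vertices. The stabilizer of $a+p^n\mathbb Z_p$ is the compact open group $p^n\mathbb Z_p$, so the action is proper.

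Let $F$ be any topological graph without singular vertices. Put $E^i=F^i\times T^i$, with $G$ acting on the second factor. Then $E/G=F$, no vertex is singular, and no edge is moved. The balls shrink along an infinite path, so infinite paths have trivial stabilizer. Corollary B gives
$$C^*(F\times T)\rtimes(\mathbb Q_p\rtimes\mathbb Z)\sim C^*(F),$$
although every finite path has infinite stabilizer.

**Example 2: a branched quotient.** Let $E^1=[-1,1]\times\{\pm1\}$ and $E^0=[-1,1]\sqcup E^1$. Let $s$ be the projection onto $[-1,1]$ and $r$ the inclusion of $E^1$. Let $\mathbb Z/2$ act by changing all signs.

The set $P$ is the single orbit of edges $(0,\pm1)$. Their ranges are regular and $U_\mu$ is the sign representation, so (II) holds. The only vertex with nontrivial stabilizer is $0\in[-1,1]$, and it emits an edge with trivial stabilizer, so (III) holds.

The source map of $E/G$ is $t\mapsto|t|$ on $[-1,1]$. In a second countable quiver, the source map is a local homeomorphism near every edge with regular range [MT, §3]. So the edge $0$ has singular range, and (I) holds. Thus $C^*(E)\rtimes\mathbb Z/2\sim C^*(E/G)$, although there are moved edges and $E/G$ is not a topological graph.

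**Example 3: the three criteria are independent.**

- Replace $[-1,1]$ by $\{0\}$ in Example 2. Then (II) and (III) still hold. The quotient is a single edge with regular range, so (I) fails.
- Let $E^0=E^1=\mathbb T$, with $r(z)=z$ and $s(z)=z^2$, and let $\mathbb Z/2$ act by conjugation. The moved edges $\pm i$ lie over the fold point of the quotient tent map, so (I) holds. Every vertex is the source of a path with trivial stabilizer, so (III) holds. The paths $(i,-1)$ and $(i,-1,1)$ both have source $1$ and both give the sign representation, so (II) fails.
- For a nontrivial compact group acting on one vertex with no edges, (I) and (II) hold and (III) fails.

## References

[CN] J. Christensen and S. Neshveyev, *The ideal structure of Exel–Pardo algebras and their higher rank analogues*, arXiv:2605.23728.

[D] V. Deaconu, *Group actions on graphs and C\*-correspondences*, arXiv:1410.3846.

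[Di] J. Dixmier, *C\*-algebras*, North-Holland, 1977.

[DKQ] V. Deaconu, A. Kumjian and J. Quigg, *Group actions on topological graphs*, arXiv:1007.2616.

[DT] A. Dor-On and I. Thompson, *The Hao–Ng isomorphism theorem for reduced crossed products*, arXiv:2505.00587.

[GHJT] M. Gillespie, L. Hall, B. Jones and M. Tobolski, *Principal actions on topological quivers and associated operator dynamics*, arXiv:2503.16352.

[GQT] A. Gothe, J. Quigg and M. Tobolski, *Nondegenerate morphisms of topological graph C\*-algebras*, arXiv:2612.05450.

[K1] T. Katsura, *On C\*-algebras associated with C\*-correspondences*, J. Funct. Anal. 217 (2004).

[K2] T. Katsura, *A class of C\*-algebras generalizing both graph algebras and homeomorphism C\*-algebras III, ideal structures*, Ergodic Theory Dynam. Systems 26 (2006).

[KP] A. Kumjian and D. Pask, *C\*-algebras of directed graphs and group actions*, Ergodic Theory Dynam. Systems 19 (1999).

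[KQR] S. Kaliszewski, J. Quigg and I. Raeburn, *Proper actions, fixed-point algebras and naturality in nonabelian duality*, arXiv:0801.0161.

[MR] D. Marelli and I. Raeburn, *Proper actions which are not saturated*, Proc. Amer. Math. Soc. 137 (2009).

[MRS] M. H. Mann, I. Raeburn and C. E. Sutherland, *Representations of finite groups and Cuntz–Krieger algebras*, Bull. Austral. Math. Soc. 46 (1992).

[MS] P. S. Muhly and B. Solel, *Tensor algebras, induced representations, and the Wold decomposition*, Canad. J. Math. 51 (1999).

[MT] P. S. Muhly and M. Tomforde, *Topological quivers*, Internat. J. Math. 16 (2005).

[R1] M. A. Rieffel, *Proper actions of groups on C\*-algebras*, in Mappings of Operator Algebras, Progr. Math. 84, Birkhäuser, 1990.

[R2] M. A. Rieffel, *Integrable and proper actions on C\*-algebras, and square-integrable representations of groups*, Expo. Math. 22 (2004).
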